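\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{que}{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\double}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hg}{Hg}
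\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\PD}{PD}

\title{Homology and limit laws for random three--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petri and Raimbault introduced a random hyperbolic three-manifold with geodesic boundary, glued from $n$ truncated tetrahedra. We show that with probability tending to one it has the integral homology of a handlebody and tunnel number one. This gives its Heegaard genus exactly, and that of its double to within one. The genus of the boundary obeys a central limit theorem and the valences of the edges have a Poisson--Dirichlet limit.

We then find the joint limit law of the volume, the diameter and the systole of the double. The first two differ by bounded random amounts from $n$ times the volume of the ideal octahedron and from $2\log n$ respectively, and the third is of order $1/n$. These results answer three questions of Petri and Raimbault and the remaining half of a fourth.
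\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

Pair up the faces of $n$ oriented tetrahedra uniformly at random, and glue each pair by a random orientation-reversing simplicial map. Truncating the resulting complex $\calT_n$ at its vertices produces a compact 3--manifold with boundary $N_n$. We write $M_n$ for $N_n$ conditioned on the dual graph being simple, and $\double M_n$ for the double of $M_n$.

This model is due to Petri and Raimbault \cite{PR}. Their main theorems say that asymptotically almost surely (a.a.s.) $M_n$ is hyperbolic with connected totally geodesic boundary, and they estimate its basic invariants:
\begin{itemize}
\item The boundary has genus $(1+o(1))n$. Up to any error growing faster than $\log n$, the Betti number $b_1(M_n)$ and the Heegaard genus of $\double M_n$ equal $n$, and $b_1(M_n,\partial M_n)$ equals $0$.
\item The volume is $(1+o(1))nv_O$, where $v_O$ is the volume of the regular ideal octahedron. The diameter is $O(\log n)$, and $\sys(\double M_n)<n^{-1/4+\eps}$.
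\item The systole and the spectral gap of $M_n$ are bounded from below.
\end{itemize}
The systole of $M_n$ has since been determined by Roig-Sanchis \cite{RS1,RS2}. Our aim is to replace the estimates in the first two items by exact values and limit laws.

\subsection{Results}

Let $E$ be the number of edges of $\calT_n$, let $g$ be the genus of $\partial M_n$, and let $\Hg$ denote Heegaard genus.

\begin{thm}[Topology]\label{thm_top}
\begin{enumerate}[label=(\alph*)]
\item A.a.s.\ $g=n+1-E$, and
\[
\frac{n-g-\frac12\log n}{\sqrt{\frac12\log n}}
\]
converges in distribution to a standard Gaussian.
\item A.a.s.\ the space $M_n/\partial M_n$ is simply connected, and
\[
H_1(M_n,\partial M_n;\ZZ)=0,\qquad H_1(M_n;\ZZ)\cong H_1(\double M_n;\ZZ)\cong\ZZ^g .
\]
\item A.a.s.\ drilling an edge of largest valence out of $M_n$ leaves a handlebody, and
\[
\Hg(M_n)=\rank\pi_1(M_n)=g+1 .
\]
\item A.a.s.\ $g+1\le\rank\pi_1(\double M_n)\le\Hg(\double M_n)\le g+2$.
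\end{enumerate}
\end{thm}

Part (b) answers Questions 4 and 5 of \cite{PR}, the latter in its strong form. Both were suggested by experiments of Dunfield. (We use the numbering of the arXiv version of \cite{PR}.)

For the geometric statement, let $\xi_1\ge\xi_2\ge\cdots$ have the Poisson--Dirichlet distribution $\PD(1/2)$, that is, the one with Ewens parameter $\theta=1/2$. Let $Z_3,Z_4,\dots$ be Poisson variables with $\EE Z_k=1/(2k)$, independent of each other and of $(\xi_i)$. Put
\[
D_k=2k\int_0^{\pi/k}\arcsinh(\tan u)\,du .
\]

\begin{thm}[Geometry]\label{thm_geom}
A.a.s.\ the hyperbolic metric of $M_n$ is obtained by realising its $n$ cells as hyperbolic truncated tetrahedra. As $n\to\infty$ we have, jointly in distribution,
\begin{enumerate}[label=(\alph*)]
\item $\displaystyle nv_O-\vol(M_n)\longrightarrow\sum_{k\ge3}D_kZ_k$,
\item $\displaystyle \diam(M_n)-2\log n\longrightarrow\log\frac{36\,\xi_1\xi_2}{\pi^2}$,
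\item $\displaystyle n\cdot\sys(\double M_n)\longrightarrow\frac{2\pi}{3\,\xi_1}$.
\end{enumerate}
A.a.s.\ the shortest arc of $M_n$ that is non-trivial relative to $\partial M_n$ has length $\frac12\sys(\double M_n)$.
\end{thm}

A few comments:
\begin{itemize}
\item We have $D_k\sim\pi^2/k$, as the Neumann--Zagier formula \cite{NZ} would predict. Hence the series in (a) has finite mean.
\item The first half of \cite[Question 3]{PR} asks for a sequence $(s_n)$ with $\sys(\double M_n)\sim s_n$ in probability. By (c) the right order is $1/n$, but no such deterministic sequence exists.
\item The $\xi_i$ arise as the limits of the normalised valences of the edges (Theorem \ref{thm_edges}). This answers \cite[Question 1]{PR}.
\item We fall short of a complete description in two places. We do not decide between the two values in Theorem \ref{thm_top}(d), and we do not improve the bound of \cite{PR} on the spectral gap.
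\end{itemize}

\subsection{Notes and references}

Roig-Sanchis proved that the length spectrum of $M_n$ converges to a Poisson process \cite{RS1} and computed $\lim\EE[\sys(M_n)]$ \cite{RS2}. The Poisson limit for edges of bounded valence is of the same kind as her counts of short cycles and is not new. Hide, Petri, Roig-Sanchis and Thomas \cite{HPRT} identified the limiting spectral gap of a related cusped model, in which faces are glued without a twist.

For random surfaces, Poisson--Dirichlet limits (with parameter $1$) are due to Gamburd \cite{Gam}, Chmutov--Pittel \cite{ChP} and Budzinski--Curien--Petri \cite{BCP1}. The last three authors also showed that random Bely\u{\i} surfaces have diameter $(2+o(1))\log n$ \cite{BCP2}. Our use of orbit counting in a tree of blocks is inspired by their paper \cite{BCP3}.

Frigerio, Martelli and Petronio \cite{FMP} showed that Heegaard genus $g+1$ occurs for triangulations with a single edge, whereas $\calT_n$ has about $\frac12\log n$ edges. Triangulations are known to be geometric when all valences are at least $10$ \cite{FGH} or at least $9$ \cite{Zhao}. These results do not cover $M_n$, which has edges of valence $3$ with probability bounded away from zero. Like those papers, we work by trapping the edge lengths in a box.

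\subsection{Proof ideas}

As in \cite{PR}, we reveal the gluing one face at a time (``peeling'') and keep track of singular faces. The new combinatorial statement is Proposition \ref{prop_matching}. It says that if a few random triangles are cut open, then the severed cycles around the edges connect the loose ends like a uniform perfect matching. This yields the Poisson--Dirichlet law, and it shows that any three long stretches of these cycles pass through a common triangle. Such triangles allow us to cancel all edges of large valence against a single one. Sparsity of the dual graph forces the cancellation to spread to all edges, which gives Theorem \ref{thm_top}.

For the geometry we use no Dehn filling. We solve the gluing equations by a fixed point argument and find that an edge of large valence $k$ has length about $2\pi/k$. The volume and the systole of the double follow from this. The diameter is realised, up to $o(1)$, between the two edges of largest valence. The reason is that away from the edges balls grow faster than $e^r$, because the Apollonian gasket has dimension greater than $1$.

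\subsection{Questions}

\begin{que}
Is $\Hg(\double M_n)=g+2$ a.a.s.?
\end{que}

\begin{que}
Does $\lambda_1(M_n)$ converge to the constant found in \cite{HPRT}, or can edges of small valence create a smaller eigenvalue?
\end{que}

\section{Combinatorics}

\subsection{The topological model}

We call the $6n$ edges of the unglued tetrahedra \emph{wedges}. Each of the $4n$ faces has three \emph{sides}, and each wedge joins two sides. Gluing two faces matches their sides in pairs, and the gluing is determined by the partner of one side. A matched pair of sides is a \emph{crossing}. Thus every triangle of $\calT_n$ carries three crossings, and an edge of valence $k$ is a cycle in which $k$ wedges alternate with $k$ crossings.

Let $E_k$ be the number of edges of valence $k$, and let $L_1\ge L_2\ge\cdots$ be the list of all valences, so that $\sum L_i=6n$. We put
\[
W(k)=\sum_{j\le k}jE_j .
\]

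The dual graph $\calG_n$ is the $4$-regular configuration model. It is simple with probability tending to $e^{-15/4}$ \cite{Bol1}. So a.a.s.\ statements, and upper bounds up to a constant on expectations of non-negative variables, pass from $N_n$ to $M_n$. Limit laws need a separate argument, given in Section \ref{sec_cond}.

\subsection{The results}

An \emph{arc} is a directed sequence of distinct consecutive crossings along an edge.

\begin{thm}[Combinatorics of edges]\label{thm_edges}
The following hold in the model $M_n$.
\begin{enumerate}[label=(\alph*)]
\item There is a constant $C$ such that $\EE[W(k)]\le Ck$ for all $k$ and $n$.
\item $(E-\frac12\log n)/\sqrt{\frac12\log n}$ converges in distribution to a standard Gaussian.
\item The pair $\big((L_i/6n)_{i\ge1},(E_k)_{k\ge3}\big)$ converges to $\big((\xi_i)_{i\ge1},(Z_k)_{k\ge3}\big)$ in the sense of finite-dimensional distributions.
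\item Fix $\eta>0$. A.a.s., for any three arcs $I_1,I_2,I_3$ (possibly overlapping) with at least $\eta n$ crossings each, there is a triangle whose three crossings lie in $I_1$, $I_2$ and $I_3$ respectively, and which these arcs traverse there in the same direction.
\end{enumerate}
\end{thm}

We will also need a standard property of random regular graphs.

\begin{lem}\label{lem_sparse}
For every $\eta>0$ there is $\rho=\rho(\eta)\in(0,1)$ such that a.a.s.\ every set of $s\le\rho n$ vertices of $\calG_n$ spans at most $(1+\eta)s$ edges. In particular, for fixed $J$, a.a.s.\ no tetrahedron has two wedges belonging to edges of valence at most $J$.
\end{lem}

\begin{proof}
Let $s\le n/11$ and $(1+\eta)s\le j\le2s$. A given set of $s$ vertices spans at least $j$ edges with probability at most
\[
\frac{(4s)^{2j}}{2^jj!\,(2n)^j}\le\Big(\frac{11s}{n}\Big)^{(1+\eta)s}.
\]
There are at most $(en/s)^s$ such sets. For small $\rho$, the sum of the products over $s\le\rho n$ tends to $0$.

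An edge of $\calT_n$ traces a closed non-backtracking walk in $\calG_n$. Two wedges of one tetrahedron involve at least three of its faces. If both belong to edges of valence at most $J$, the walks form a subgraph on at most $2J$ vertices with all degrees at least $2$ and some degree at least $3$. It has more edges than vertices, which the first statement excludes when $\eta<1/(2J)$.
\end{proof}

\subsection{Peeling}

Until Section \ref{sec_cond} we work in the model $N_n$. We allow conditioning on a partial gluing $\omega_0$ of boundedly many pairs of faces, and all estimates are uniform in $\omega_0$. We also allow a bounded number of faces to be \emph{frozen}, meaning that they are never glued. Their sides are called \emph{terminals}. A face that is neither glued nor frozen is \emph{free}, and $m$ denotes the current number of free faces.

A peeling step selects a free face $F$, by any rule depending on the past. It glues $F$ to a uniformly random other free face $F'$ by a uniformly random gluing. So a given side of $F$ has $3(m-1)$ equally likely partners. Whatever the rule, the final gluing is uniform.

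At any stage, wedges and crossings form cycles, which are the edges already \emph{closed}, and paths, which we call \emph{strands}. Let $B$ be the multigraph whose edges are the strands and whose vertices are the free faces (of degree $3$) and the terminals (of degree $1$). A free face is \emph{singular} if it meets a loop or a multiple edge of $B$. Put
\[
\Phi=3\cdot\#\{\text{loops of }B\}+\#\{\text{pairs of parallel edges of }B\}.
\]
The number $S$ of singular faces satisfies $\Phi/3\le S\le2\Phi$. We write $\Phi_t$ for the value of $\Phi$ after $t$ steps.

\begin{lem}\label{lem_phi}
For every peeling rule, $\max_t\EE[\Phi_t]=O(1)$ and $\EE[\max_t\Phi_t]=O(\log n)$.
\end{lem}

\begin{proof}
Initially $B$ is a union of copies of $K_4$ outside a bounded set, so $\Phi_0=O(1)$. A step creates at most three edges of $B$, so it increases $\Phi$ by at most $9$. At most $21$ choices of $F'$ are within distance $3$ of $F$ in $B$. We claim that for all other choices $\Phi$ does not increase, and that it decreases if $F'$ is singular.

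For these choices, a new edge from a neighbour of $F$ to a neighbour of $F'$ is neither a loop nor parallel to an old edge. There are three cases.
\begin{itemize}
\item Neither face has a loop. Then all new edges are of this type. Each new parallel pair comes from a parallel pair at $F$, and all parallel pairs at $F$ and $F'$ disappear.
\item Both faces have a loop. Then there is one new edge, of this type, and $\Phi$ drops by $6$.
\item Exactly one face has a loop. Then there is one new edge of this type, and a second one joining two neighbours of the other face. If these neighbours coincide, we gain a loop and lose a loop and a parallel pair. If not, we lose a loop and gain at most two parallel pairs.
\end{itemize}
This proves the claim. The expected sum of all increases is at most $\sum_m189/(m-1)=O(\log n)$, which gives the second bound. Moreover
\[
\EE[\Phi_{t+1}\mid\text{past}]\le\Phi_t+\frac{189-(S-22)}{m-1}\le\Phi_t+\frac{211-\Phi_t/3}{m-1},
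\]
so $\EE[\Phi_t]\le\max(\Phi_0,633)$ by induction.
\end{proof}

\subsection{The number of edges}

In this subsection no face is frozen. A step closes at most three edges, and closes none unless $F'$ is adjacent to $F$ or has a loop. By Lemma \ref{lem_phi},
\begin{equation}\label{eq_close}
\PP[\text{the step with $m$ free faces closes an edge}]\le\frac{3+\EE[\Phi]}{m-1}=O(1/m).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_edges}(a)]
Since $W\le6n$, we may assume $k\le n$. Fix a wedge and, until its edge closes, choose $F$ at an end of its strand. Every step lengthens or closes this strand. If the edge has valence at most $k$, it therefore closes within $k$ steps. By \eqref{eq_close} this has probability $O(k/n)$. Now sum over the $6n$ wedges.
\end{proof}

\begin{prop}\label{prop_clt}
Theorem \ref{thm_edges}(b) holds for $N_n$ conditioned on $\omega_0$.
\end{prop}

\begin{proof}
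Choose $F$ non-singular whenever possible. Such a face has three distinct neighbours, each joined to it by one strand. The step then closes an edge exactly when it matches the two ends of one of these strands, and in that case it closes only one. So the number of edges closed is, conditionally on the past, Bernoulli with parameter $1/(m-1)$.

By Lemma \ref{lem_phi}, a.a.s.\ a non-singular face exists as long as $m\ge\log^2n$. The numbers of edges closed at these steps can thus be coupled to agree a.a.s.\ with independent Bernoulli variables. As $m$ runs over even integers, their sum has mean and variance $\frac12\log n+O(\log\log n)$, and it is asymptotically Gaussian. By \eqref{eq_close}, the remaining steps close $O(\log\log n)$ edges on average.
\end{proof}

\subsection{Cutting open a few triangles}

Fix $r\ge1$ and choose $r$ distinct triangles of $\calT_n$ uniformly at random. In each of them choose at random one of its two faces and a first side of that face. This labels $3r$ crossings by pairs $(i,j)$ with $1\le i\le r$ and $j\in\ZZ/3\ZZ$, and it labels their sides $(i,j,\pm)$. If we unglue the $r$ triangles, the strands define a perfect matching $\mu$ of the $6r$ labels $(i,j,\pm)$.

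\begin{prop}\label{prop_matching}
As $n\to\infty$, the law of $\mu$ converges to the uniform law on perfect matchings, also conditionally on $\omega_0$.
\end{prop}

\begin{proof}
A.a.s.\ the $2r$ chosen faces lie in distinct tetrahedra not touched by $\omega_0$. Given these faces, the others are glued uniformly. So we freeze the $2r$ faces and peel.

Call a terminal \emph{open} if its strand ends at a side of a free face, and call that side its \emph{tip}. Initially all terminals are open. At each step, let $x$ be the first open terminal in some fixed order, and let $F$ be the face carrying its tip. We stop when no terminal is open.

A step is \emph{generic} if no face within distance $2$ of $F'$ in $B$ carries a tip, and neither $F'$ nor any of its neighbours is singular. Then
\begin{equation}\label{eq_generic}
\PP[\text{the step is not generic}\mid\text{past}]\le\frac{42r+8\Phi}{m-1}.
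\end{equation}
A step is \emph{prepared} if it immediately follows two generic steps.

A generic step joins no two terminals. It moves the tips on $F$ to distinct neighbours of $F'$ and leaves all other tips in place. Afterwards the tip of $x$ is alone on its face. A second generic step then moves only this tip, to a non-singular neighbour of $F'$ whose two other strands are unaffected. Hence, at the start of a prepared step, $F$ carries only the tip of $x$, and its two other strands lead to other faces, which carry no tip.

Consider a prepared step. If $F'$ carries no tip, no terminals are joined. If $F'$ carries a tip, it is not adjacent to $F$. Any new strand passing through one of the two other sides of $F$ then ends on a free face. So two terminals are joined exactly when the tip of $x$ is matched with the tip of some $y$, and then only $x$ and $y$ are joined. This has conditional probability $1/(3(m-1))$ for each open $y\ne x$.

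We abort the process in any of the following situations:
\begin{enumerate}[label=(\roman*)]
\item at the start of a step, $\Phi>\log^2n$;
\item a step is neither generic nor prepared (its outcome is then discarded);
\item at the start of a step, $m<n^{2/3}$.
\end{enumerate}
On aborting, we match the open terminals uniformly at random. Let $\mu'$ be the matching obtained. At every step, all open $y\neq x$ have the same conditional probability of being joined to $x$. Therefore $\mu'$ is exactly uniform. Since $\mu'=\mu$ unless we abort, it remains to show that aborting is unlikely.

Situation (i) has probability $O(1/\log n)$ by Lemma \ref{lem_phi}. Situation (ii) requires either that one of the first two steps is non-generic, or that two out of three consecutive steps are. By \eqref{eq_generic} its probability is
\[
O\Big(\frac{\log^2n}{n}+\sum_{m\ge n^{2/3}}\frac{\log^4n}{m^2}\Big)=o(1).
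\]
For (iii), let $H$ be the sum of $1/(3(m-1))$ over the prepared steps performed. At most $3r$ pairs are ever joined, so $\EE[H]\le3r$. Before aborting, at least one of any three consecutive steps is prepared. So (iii) forces $H\ge c\log n$ for some $c>0$, and it has probability $O(1/\log n)$.
\end{proof}

Together with the pairs $\{(i,j,+),(i,j,-)\}$, the matching $\mu$ forms cycles. They record which of the $3r$ crossings lie on a common edge, in which cyclic order, and in which directions.

\begin{cor}\label{cor_pd}
For $N_n$ conditioned on $\omega_0$, the sequence $(L_i/6n)_i$ converges in distribution to $\PD(1/2)$.
\end{cor}

\begin{proof}
A uniform matching can be built by adding the crossings one at a time. The $(j+1)$-st either forms a new cycle, or is inserted into one of $j$ gaps in one of two directions, and these $2j+1$ options are equally likely. This is the Chinese restaurant process with $\theta=1/2$.

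The crossings $(i,0)$, $1\le i\le r$, are within $o(1)$ in total variation of $r$ independent uniform crossings of $\calT_n$. So for every $r$, the partition of such a sample according to edges converges to the Ewens partition with $\theta=1/2$. By the continuity of Kingman's correspondence \cite[Chapters 2 and 3]{Pit}, this is equivalent to convergence of the ranked frequencies to $\PD(1/2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_edges}(d)]
Suppose that $\calT_n$ has three arcs violating the statement, and fix such a triple. The number of sampled crossings in each of them has mean at least $\eta r/2$ and variance at most $9r$. For large $r$, with conditional probability at least $1/2$, each arc thus contains at least $\eta r/4$ sampled crossings.

In that case $\mu$ is \emph{bad}, in the following sense. Its cycles contain three arcs, of at least $\eta r/4$ crossings each, such that for no $i$ do they traverse $(i,0)$, $(i,1)$, $(i,2)$ respectively from $+$ to $-$. By Proposition \ref{prop_matching}, it suffices to show that a uniform matching is bad with probability tending to $0$ as $r\to\infty$.

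The uniform law is invariant under permuting the $3r$ crossings and reversing any of them. So we may fix the cycles and distribute the labels and their directions uniformly. There are $O(r^6)$ triples of arcs. Fix one, and place the labels of the triangles $i=1,\dots,\lfloor\eta r/24\rfloor$ in turn. Throughout, each arc has at least $\eta r/8$ unlabelled crossings. So each triangle lands in the required position with conditional probability at least $(\eta/48)^3$. The probability of being bad is therefore
\[
O\big(r^6(1-(\eta/48)^3)^{\lfloor\eta r/24\rfloor}\big),
\]
which tends to $0$.
\end{proof}

\subsection{Conditioning on a simple dual graph}\label{sec_cond}

\begin{proof}[Proof of Theorem \ref{thm_edges}(b) and (c)]
In the model $N_n$, let $X_1$ and $X_2$ count the loops and the pairs of parallel edges of $\calG_n$. For $k\ge3$, let $X_k$ count the edges of $\calT_n$ of valence $k$ that meet $k$ distinct tetrahedra. A.a.s.\ $X_k=E_k$, by Lemma \ref{lem_sparse}.

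There are $12^kn(n-1)\cdots(n-k+1)/(2k)$ potential edges of this kind, each present with probability $(1+o(1))(12n)^{-k}$. A cycle of $\calG_n$ supports at most one of them. So overlapping configurations span more edges than vertices, and they contribute $O(1/n)$ to any fixed moment. As in \cite{Bol1,RS1}, the joint factorial moments of $X=(X_1,\dots,X_J)$ therefore converge to those of independent Poisson variables with means $\frac32$, $\frac94$ and $\frac1{2k}$ for $3\le k\le J$.

Now let $A_n$ be events with $\PP[A_n\mid\omega_0]\to p>0$, uniformly over partial gluings $\omega_0$ of any given bounded size. A product of falling factorials of the $X_k$ is a sum of indicators of such partial gluings. So the factorial moments of $X$ given $A_n$ have the same limits as before, and $X$ is asymptotically independent of $A_n$. Apply this to the events provided by Proposition \ref{prop_clt} and Corollary \ref{cor_pd}, and condition on $X_1=X_2=0$.
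\end{proof}

\subsection{Homology}

From now on we work in the model $M_n$.

\begin{prop}\label{prop_order}
A.a.s.\ the edges can be listed as $e_1,\dots,e_E$, with $e_1$ of valence $L_1$, so that:
\begin{enumerate}[label=(\roman*)]
\item the boundary of some triangle runs over $e_1$ twice in one direction and once in the other;
\item for every $j\ge2$, some triangle $F_j$ has one side equal to $e_j$ and its two other sides in $\{e_1,\dots,e_{j-1}\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\calA$ be the smallest set of edges that contains $e_1$ and contains the third side of every triangle having two sides in $\calA$. For (ii) we must show that $\calA$ contains all edges.

Let $\rho=\rho(1/3)$ be as in Lemma \ref{lem_sparse}, and let $\kappa>0$. By Theorem \ref{thm_edges}(a), we have $W(\kappa n)\le\rho n$ with probability at least $1-C\kappa/\rho$. We assume this, so in particular $L_1>\kappa n$.

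Apply Theorem \ref{thm_edges}(d) to the cycle around $e_1$ taken three times, once with its direction reversed. Since $M_n$ is oriented, the direction in which this cycle traverses a triangle determines the orientation of $e_1$ along the boundary of that triangle. This gives (i). Applying the same statement to $e_1,e_1,e$ shows that $\calA$ contains every edge $e$ of valence greater than $\kappa n$.

Let $U$ be the set of tetrahedra with an edge outside $\calA$. Then $|U|\le W(\kappa n)\le\rho n$. Suppose that the tetrahedron $abcd$ has $ab\notin\calA$. Then $ac$ or $bc$ is also outside $\calA$, so at least three faces of $abcd$ have a side outside $\calA$. The tetrahedra across these faces belong to $U$. Hence $U$ spans at least $3|U|/2$ edges of $\calG_n$, and Lemma \ref{lem_sparse} forces $U=\emptyset$. Finally let $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_top}(a) and (b)]
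By (ii), every vertex of $\calT_n$ is an endpoint of $e_1$, and by (i) these endpoints coincide. So $\calT_n$ has one vertex, $M_n$ and its boundary are connected, and $\calT_n=M_n/\partial M_n$.

Removing the edges from $M_n$ leaves a thickening of $\calG_n$, which is a handlebody of genus $n+1$. Hence $1-g=\chi(M_n)=E-n$, and (a) follows from Theorem \ref{thm_edges}(b).

The edges generate $\pi_1(\calT_n)$. The triangle in (i) kills $e_1$, and then $F_2,\dots,F_E$ kill the other edges in turn. So $\calT_n$ is simply connected and $H_1(M_n,\partial M_n)=0$. By Lefschetz duality $H^2(M_n)=0$. Therefore $H_1(M_n)$ is torsion-free and $H_2(M_n)=0$, the latter group being free because $M_n$ has a two-dimensional spine. The Euler characteristic now gives $H_1(M_n)\cong\ZZ^g$. As $\double M_n$ retracts onto $M_n$, excision gives
\[
H_1(\double M_n)\cong H_1(M_n)\oplus H_1(M_n,\partial M_n)\cong\ZZ^g. \qedhere
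\]
\end{proof}

\subsection{Heegaard genus}

\begin{proof}[Proof of Theorem \ref{thm_top}(c) and (d)]
Let $V_j$ be $M_n$ with $e_1,\dots,e_j$ drilled out, so that $V_E$ is a handlebody of genus $n+1$. For $j\ge2$, the manifold $V_{j-1}$ is obtained from $V_j$ by attaching a 2-handle along a meridian of $e_j$. The triangle $F_j$ gives a properly embedded disc in $V_j$ whose boundary meets this meridian once. So the handle cancels, and $V_{j-1}$ is homeomorphic to $V_j$ cut along a non-separating disc. By induction, $V_1$ is a handlebody of genus $n+2-E=g+1$. Thus $\rank\pi_1(M_n)\le\Hg(M_n)\le g+1$.

Suppose that the free group $\mathbb F_g$ surjects onto $\pi_1(M_n)$. This map is an isomorphism on $H_1$, and $H_2(\pi_1(M_n))=0$ because $H_2(M_n)=0$. By Stallings' theorem \cite{Sta}, it induces isomorphisms modulo all terms of the lower central series. It is then injective, since $\mathbb F_g$ is residually nilpotent. But $M_n$ is a.a.s.\ hyperbolic with geodesic boundary (\cite{PR}, or Proposition \ref{prop_hyp} below). So $\pi_1(M_n)$ contains a closed surface group and is not free. This proves (c).

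The retraction $\double M_n\to M_n$ gives the lower bound in (d). Amalgamating \cite{Sch} the splittings of the two halves along $\partial M_n$ gives a splitting of genus $2(g+1)-g=g+2$.
\end{proof}

\section{Geometry}

In this section $c$, $C$ and the constants implied by $\asymp$ and $O(\cdot)$ are positive and absolute, unless stated otherwise.

\subsection{Truncated tetrahedra}

We refer to \cite{BB,LY,Ush} for the basic facts recalled here. Given $\ell=(\ell_{ij})\in[0,\infty)^6$, put $x_{ij}=\cosh\ell_{ij}$. Let $Q$ be the symmetric $4\times4$ matrix with entries $1$ on the diagonal and $-x_{ij}$ elsewhere. If $\det Q<0$, then $Q$ is the Gram matrix of a basis $v_1,\dots,v_4$ of Minkowski space $\RR^{3,1}$, and we set
\[
\Delta(\ell)=\Big\{p=\sum a_iv_i\in\HH^3:\ a_i\ge0\text{ and }\ip{p}{v_i}\le0\text{ for all }i\Big\}.
\]
When all $\ell_{ij}$ are positive, this is the compact truncated tetrahedron whose interior edges have lengths $\ell_{ij}$. Its triangles lie in the planes polar to the $v_i$ and are orthogonal to its right-angled hexagons. The polyhedron $\Delta(0)$ is the regular ideal octahedron. The \emph{centre} of $\Delta(\ell)$ is the point proportional to $v_1+\dots+v_4$.

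Let $w\mapsto w^\perp$ be the orthogonal projection killing $v_1$ and $v_2$. For $k=3,4$ put $d_k=2x_{12}x_{1k}x_{2k}+x_{12}^2+x_{1k}^2+x_{2k}^2-1$. Then
\begin{equation}\label{eq_perp}
|v_k^\perp|^2=d_k/\sinh^2\ell_{12}.
\end{equation}
The dihedral angle $\theta_{12}$ is the angle between $v_3^\perp$ and $v_4^\perp$. It is given by
\begin{gather*}
\sin\theta_{12}=\sinh\ell_{12}\,\sqrt{\frac{-\det Q}{d_3d_4}},\\
\cos\theta_{12}=\frac{x_{13}x_{14}+x_{23}x_{24}+x_{12}(x_{13}x_{24}+x_{14}x_{23})-(x_{12}^2-1)x_{34}}{\sqrt{d_3d_4}}.
\end{gather*}
The last expression equals $1$ when $\ell_{12}=0$. So on $\{\det Q<0\}$ the angles extend smoothly to vanishing lengths and stay below $\pi$. Each ratio $\theta_{ij}/\ell_{ij}$ extends to a positive continuous function, equal to $1$ at $\ell=0$. If $\ell_{12}$ is the only non-zero length, then $\det Q=-8(1+x_{12})$ and $\cos\theta_{12}=(3-x_{12})/(1+x_{12})$, that is,
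\begin{equation}\label{eq_one}
\tan(\theta_{12}/2)=\sinh(\ell_{12}/2).
\end{equation}

Let $\calK$ be the compact set of those $\ell\in[0,3]^6$ that have at least five coordinates at most $\eps_0$. Since $\sinh(3/2)>\sqrt3$, we can fix $\eps_0\in(0,1)$ and $A\ge1$ such that on $\calK$ we have $\det Q<0$ and
\begin{equation}\label{eq_K}
A^{-1}\ell_{ij}\le\theta_{ij}\le A\ell_{ij},\qquad\theta_{ij}>2\pi/3\ \text{ whenever }\ell_{ij}=3 .
\end{equation}

\subsection{Hyperbolicity}

\begin{prop}\label{prop_hyp}
A.a.s.\ there are edge lengths $(\ell_e)$ for which every cell of $M_n$ has its length vector in $\calK$, and the cells glue up to a hyperbolic metric with totally geodesic boundary. Moreover:
\begin{enumerate}[label=(\alph*)]
\item $\ell_e\asymp1/k$ for every edge $e$ of valence $k$;
\item for fixed $k$, in all cells around edges $e$ of valence $k$, the length $\ell_e$ tends to $2\arcsinh\tan(\pi/k)$ and the five other lengths tend to $0$, uniformly in probability;
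\item $k\ell_e\to2\pi$ uniformly over the edges of valence $k\ge\sqrt n$, in probability.
\end{enumerate}
\end{prop}

\begin{proof}
Call an edge \emph{small} if its valence $k$ is at most $2\pi A/\eps_0$. All valences are at least $3$ because $\calG_n$ is simple. By Lemma \ref{lem_sparse}, a.a.s.\ each tetrahedron has at most one wedge in a small edge. Consider the box of length assignments defined by
\[
\frac{2\pi}{Ak}\le\ell_e\le3\quad(e\text{ small}),\qquad\frac{2\pi}{Ak}\le\ell_e\le\frac{2\pi A}{k}\quad(\text{otherwise}).
\]
On this box every cell has its lengths in $\calK$. By \eqref{eq_K}, the total angle around $e$ is at most $2\pi$ when $\ell_e$ is at its lower bound, and at least $2\pi$ when $\ell_e$ is at its upper bound. The Poincar\'e--Miranda theorem gives a point of the box where all total angles equal $2\pi$. A right-angled hexagon is determined by three alternate sides, so the cells glue isometrically and we obtain the metric.

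Part (a) follows from \eqref{eq_K}. In (b), the five other lengths tend to $0$ by (a) and Lemma \ref{lem_sparse}, and then \eqref{eq_one} gives the limit of $\ell_e$. For (c), a.a.s.\ $W(n^{1/4})\le n^{1/3}$. So all but $n^{1/3}$ cells have all their lengths $O(n^{-1/4})$, and in these cells $\theta_{ij}/\ell_{ij}=1+o(1)$. Hence $2\pi=\ell_e\big((1+o(1))k+O(n^{1/3})\big)$.
\end{proof}

By Mostow rigidity applied to the double, this is the metric studied in \cite{PR}. We assume from now on that it exists, and we call the cells \emph{blocks}.

\subsection{Volumes}

\begin{prop}\label{prop_vol}
For every $\eps>0$,
\[
\lim_{J\to\infty}\limsup_{n\to\infty}\PP\Big[\Big|nv_O-\vol(M_n)-\sum_{k=3}^JD_kE_k\Big|>\eps\Big]=0 .
\]
\end{prop}

\begin{proof}
The volume of $\Delta(\ell)$ tends to $v_O$ as $\ell\to0$, and it satisfies the Schl\"afli formula $d\vol=-\frac12\sum\ell_{ij}\,d\theta_{ij}$ \cite{LY,Ush}. Since $\calK$ is star-shaped about $0$,
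\[
v_O-\vol\Delta(\ell)=\frac12\int_0^1\sum_{i<j}s\ell_{ij}\,\frac{d}{ds}\theta_{ij}(s\ell)\,ds .
\]
The right-hand side is continuous on $\calK$ and is $O(\sum\ell_{ij}^2)$. By \eqref{eq_one}, it equals $D_k/k$ when one length is $2\arcsinh\tan(\pi/k)$ and the others vanish.

A.a.s.\ each edge of valence $k\le J$ is surrounded by $k$ distinct blocks, and these sets of blocks are disjoint. Their total number $W(J)$ is tight. By Proposition \ref{prop_hyp}(b), they contribute $\sum_{k\le J}D_kE_k+o(1)$ to $nv_O-\vol(M_n)$, in probability. By Proposition \ref{prop_hyp}(a), the other blocks contribute at most
\[
C\sum_{k>J}\frac{E_k}{k}\le C\sum_{i\ge0}\frac{W(2^{i+1}J)}{(2^iJ)^2}
\]
in absolute value. This has expectation $O(1/J)$ by Theorem \ref{thm_edges}(a).
\end{proof}

\subsection{The position of a point}

The universal cover $\widetilde M_n$ is a convex subset of $\HH^3$ bounded by disjoint planes. We represent these \emph{boundary planes} by their outward unit normals $v$. Distinct normals satisfy $\ip{v}{v'}\le-1$, and $-\ip{p}{v}\ge0$ is the hyperbolic sine of the distance from $p\in\widetilde M_n$ to the plane.

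Take cylindrical coordinates around a lifted edge of length $\ell$. The blocks around it lie between the two boundary planes at its ends, so their points project orthogonally into the edge. Consider two such points, at distances $t$ and $t'$ from the edge, whose angular coordinates differ by at most $\psi$. If $z\le\ell$ and $\varphi\le\psi$ are the differences in height and angle, their distance $d$ satisfies
\begin{equation}\label{eq_cyl}
\begin{split}
\cosh d&=\cosh t\cosh t'\cosh z-\sinh t\sinh t'\cos\varphi\\
&\le\cosh(t-t')+Ce^{t+t'}(\ell^2+\psi^2).
\end{split}
\end{equation}

\begin{lem}\label{lem_point}
Let $p=\sum a_iv_i$ be a point of a lifted block $\Delta$, and put $\sigma=\sum a_i$. Then $\sigma>0.3$, and:
\begin{enumerate}[label=(\alph*)]
\item two boundary planes are within distance $C$ of $p$, and every boundary plane within distance $1/4$ of $p$ is one of the four that meet $\Delta$;
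\item $\Delta$ has an edge, of valence $k\ge c\sigma$, at distance $\log(k/\sigma)+O(1)$ from $p$;
\item the ball of radius $\log\sigma+C$ around the image of $p$ in $M_n$ contains the centres of at least $c\sigma$ blocks.
\end{enumerate}
\end{lem}

\begin{proof}
We have $1=-\ip pp\le\sigma^2\cosh3$, so $\sigma>0.3$. For a boundary plane $v$ other than the $v_i$, we get $-\ip pv\ge\sigma>\sinh(1/4)$.

Assume $a_1\ge\dots\ge a_4$, and put $u_i=-\ip p{v_i}\ge0$, so that $\sum a_iu_i=1$. The inequality $u_1\ge0$ gives $a_1\le3a_2\cosh3$. Hence $a_1\asymp a_2\asymp\sigma$ and $u_1,u_2\le C/\sigma$. This completes the proof of (a).

Next,
\[
u_1+u_2=(a_1+a_2)(x_{12}-1)+a_3(x_{13}+x_{23})+a_4(x_{14}+x_{24}).
\]
It follows that $a_3$, $a_4$ and $\ell_{12}$ are at most $C/\sigma$. So the valence $k$ of the edge $12$ is at least $c\sigma$. By \eqref{eq_perp}, the distance $t$ from $p$ to this edge satisfies $\sinh t=|p^\perp|\le Ck/\sigma$.

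The angles are bounded away from $\pi$ on $\calK$, so $|v_3^\perp+v_4^\perp|\asymp k$. Thus the centre of $\Delta$ is at distance $\log k+O(1)$ from the edge, and the same holds for every block around it. The centre $o$ of $\Delta$ also satisfies $\cosh d(p,o)=-\ip po\le C\sigma$. The triangle inequality gives $t\ge\log(k/\sigma)-C$, which proves (b).

Let $o_j$ be the centre of the $j$-th block around the edge, counting from $o_0=o$. Its angular coordinate differs from that of $p$ by at most $C(j+1)/k$. So \eqref{eq_cyl} gives
\[
\cosh d(p,o_j)\le C\sigma+C(j+1)^2/\sigma .
\]
This is $O(\sigma)$ for $0\le j\le\min(\sigma,k-1)$. Each block of $M_n$ appears at most six times around an edge, so (c) follows.
\end{proof}

\subsection{The systole of the double}

\begin{prop}\label{prop_sys}
We have $L_1\cdot\sys(\double M_n)\to4\pi$ in probability. A.a.s.\ the systole of $\double M_n$ is twice the length of the shortest non-trivial arc of $M_n$.
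\end{prop}

\begin{proof}
Let $\ell_*$ be the least edge length. Since $\xi_1>0$ almost surely, Proposition \ref{prop_hyp}(a) and (c) give $L_1\ell_*\to2\pi$.

A non-trivial arc lifts to an arc between two distinct boundary planes. If it is shorter than $1/4$, then by Lemma \ref{lem_point}(a) both planes meet a common block, so its length is at least $\ell_*$. A closed geodesic of $\double M_n$ that crosses $\partial M_n$ consists of at least two non-trivial arcs. Its length is thus a.a.s.\ at least $2\ell_*$, and the double of the shortest edge attains this value.

Every other closed geodesic lies in one half of $\double M_n$. Its length is bounded from below \cite[Theorem 1.2(d)]{PR}, as one can also see directly. The boundary planes bound disjoint half-spaces, so boundedly many of them meet a ball of bounded radius. If a deck transformation moves a point $p$ sufficiently little, then by the pigeonhole principle some positive power of it preserves both planes given by Lemma \ref{lem_point}(a). This power fixes their common perpendicular pointwise. As the deck group acts freely and is torsion-free, the transformation is trivial.
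\end{proof}

\subsection{Diameter}

Reflecting $\Delta(0)$ repeatedly in the four faces that replace the hexagons produces a $4$-valent tree of octahedra. The reflections generate the Apollonian group. Its critical exponent equals the Hausdorff dimension of the Apollonian gasket \cite{Sul}, which is $1.305\ldots$ \cite{Boyd,McM}. So if $N(R)$ counts the centres of the tree within distance $R$ of a given centre, then
\begin{equation}\label{eq_apo}
\limsup_{R\to\infty}\frac{\log N(R)}{R}>\frac54 .
\end{equation}

\begin{lem}\label{lem_growth}
For every $\eps>0$ there is $C_\eps$ such that, for large $n$, the following holds with probability at least $1-\eps$. Any two non-empty sets $\calA,\calB$ of centres of blocks of $M_n$ satisfy
\[
d(\calA,\calB)\le\frac45\Big(\log\frac n{|\calA|}+\log\frac n{|\calB|}\Big)+C_\eps .
\]
\end{lem}

\begin{proof}
We identify centres with vertices of $\calG_n$. Adjacent centres are at bounded distance in $M_n$, because both are at bounded distance from the point of the common hexagon proportional to the sum of its three vectors $v_i$.

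By \eqref{eq_apo} we can fix $R$ with $(N(R)-1)/4\ge e^{5(R+1)/4}$. Let $h\ge1$ be such that the centres counted by $N(R)$ are at most $h$ steps away in the tree. When a chain of blocks is developed into $\HH^3$, the relative positions of the centres depend continuously on the lengths. So there is $\eps_1>0$ with the following property: if a chain of at most $h+1$ blocks has all lengths at most $\eps_1$, the distance between its end centres exceeds the corresponding distance in the tree of octahedra by at most $1$.

Call a block \emph{distorted} if it has a length greater than $\eps_1$. By Proposition \ref{prop_hyp}(a) and Theorem \ref{thm_edges}(a), there is $w=w(\eps)\ge1$ such that, with probability at least $1-\eps/2$, at most $w$ blocks are distorted.

Put $\eta=1/(8\cdot3^h)$ and $\rho'=\rho(\eta)/(2\cdot3^h)$. Suppose that $8w\le|\calA|\le\rho'n$, and let $U$ be the $h$-neighbourhood of $\calA$ in $\calG_n$. Then $|U|\le2\cdot3^h|\calA|\le\rho(\eta)n$. Join each vertex of $U\setminus\calA$ to a parent one step closer to $\calA$. This gives a forest with $|U|-|\calA|$ edges. By Lemma \ref{lem_sparse}, $U$ spans at most $|\calA|+\eta|U|\le\frac54|\calA|$ further edges.

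Each of the $4|\calA|$ half-edges at $\calA$ defines a \emph{branch}. It consists of that half-edge and of all vertices that descend through it, with their half-edges. The branches are disjoint. Discard those that contain half of one of the further edges, and those that contain or are rooted at a distorted block. The number of remaining branches is at least
\[
4|\calA|-\tfrac52|\calA|-4w\ge|\calA| .
\]
Each of them is a full ternary tree down to depth $h$. The four branches at a vertex of the tree of octahedra are congruent, so each remaining branch has at least $(N(R)-1)/4$ centres within distance $R+1$ of its root. Hence the $(R+1)$-neighbourhood of $\calA$ in $M_n$ contains at least $e^{5(R+1)/4}|\calA|$ centres.

By connectedness, a smaller set reaches size $8w$ within a distance depending only on $\eps$. Iterating, we see that any non-empty $\calA$ has more than $\rho'n$ centres within distance $\frac45\log(n/|\calA|)+C_\eps$, and likewise for $\calB$. Finally, the isoperimetric constant of $\calG_n$ is a.a.s.\ bounded from below \cite{Bol2}. So any two sets of $\rho'n$ vertices are at bounded distance from each other.
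\end{proof}

\begin{prop}\label{prop_diam}
We have $\diam(M_n)-\log(L_1L_2/\pi^2)\to0$ in probability.
\end{prop}

\begin{proof}
\emph{Lower bound.} A point $p$ on a lifted edge of length $\ell$, at distance $s$ from its first endpoint, has the form
\[
p=av_1+bv_2,\qquad a=\frac{\cosh(\ell-s)}{\sinh\ell},\quad b=\frac{\cosh s}{\sinh\ell}.
\]
Let $p'=a'v_1'+b'v_2'$ lie on another lifted edge, of length $\ell'$. The two edges do not join the same pair of planes, so we may assume $v_2\notin\{v_1',v_2'\}$. Since $-\ip{v_1}{p'}\ge0$, we get
\[
\cosh d(p,p')=-\ip p{p'}\ge b(a'+b')\ge\frac2{\sinh\ell\,\sinh\ell'} .
\]
Apply this to all lifts of the two edges of largest valence. Since $\xi_2>0$ almost surely, Proposition \ref{prop_hyp}(c) gives $\diam(M_n)\ge\log(L_1L_2/\pi^2)-o(1)$.

\emph{Upper bound.} Fix $\eps>0$. Outside an event of probability $2\eps+o(1)$, the conclusion of Lemma \ref{lem_growth} holds and $\diam(M_n)\ge2\log n-C_\eps$. Let $p,p'$ realise the diameter, and let $\sigma,\sigma'\le Cn$ be their parameters from Lemma \ref{lem_point}. By Lemma \ref{lem_point}(c) and Lemma \ref{lem_growth},
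\[
d(p,p')\le2\log n-\frac15\log\frac n\sigma-\frac15\log\frac n{\sigma'}+C'_\eps .
\]
So $\sigma,\sigma'\ge c_\eps n$. By Lemma \ref{lem_point}(b), there are $\kappa,T>0$ depending only on $\eps$ such that $p$ and $p'$ lie, in their blocks, at distances $t,t'\le T$ from edges $e,e'$ of valences $k,k'\ge\kappa n$. For large $n$ we have $e\ne e'$, since otherwise $d(p,p')\le2T+3$.

Fix $0<\eta<\kappa$. Take an arc of $\lceil\eta n\rceil$ crossings around $e$ starting next to $p$, a similar arc around $e'$ starting next to $p'$, and any third arc of this size around an edge of valence $L_1$. By Theorem \ref{thm_edges}(d), a.a.s.\ the three arcs pass through the three interior sides of one hexagon. Let $\ell,\ell',\ell''=O(1/\kappa n)$ be the lengths of these sides. The side of the hexagon that joins $e$ to $e'$ has length $d_0$, where
\[
\cosh d_0=\frac{\cosh\ell\cosh\ell'+\cosh\ell''}{\sinh\ell\,\sinh\ell'} .
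\]
Hence $d_0=\log(kk'/\pi^2)+o(1)\le\log(L_1L_2/\pi^2)+o(1)$.

Let $q$ and $q'$ be the points of this side at distance $t$ from its end on $e$ and at distance $t'$ from its end on $e'$. Around $e$, the angular coordinates of $p$ and $q$ differ by $O(\eta/\kappa)$. So \eqref{eq_cyl} gives $d(p,q)\le Ce^T\eta/\kappa+o(1)$, and the same bound holds for $d(p',q')$. As $d(q,q')\le d_0$, we conclude that
\[
\diam(M_n)\le\log(L_1L_2/\pi^2)+2Ce^T\eta/\kappa+o(1).
\]
Let $\eta\to0$, and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_geom}]
The first statement is Proposition \ref{prop_hyp}, and the last is part of Proposition \ref{prop_sys}. Propositions \ref{prop_vol}, \ref{prop_diam} and \ref{prop_sys} approximate the three quantities in probability by
\[
\sum_{k=3}^JD_kE_k,\qquad\log\Big(\frac{36}{\pi^2}\cdot\frac{L_1}{6n}\cdot\frac{L_2}{6n}\Big),\qquad\frac{2\pi}3\cdot\frac{6n}{L_1}.
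\]
Their joint limit is given by Theorem \ref{thm_edges}(c), and it remains to let $J\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} X.~Bao and F.~Bonahon, \emph{Hyperideal polyhedra in hyperbolic 3-space}, Bull. Soc. Math. France 130 (2002).

\bibitem{Bol1} B.~Bollob\'as, \emph{A probabilistic proof of an asymptotic formula for the number of labelled regular graphs}, European J. Combin. 1 (1980).

\bibitem{Bol2} B.~Bollob\'as, \emph{The isoperimetric number of random regular graphs}, European J. Combin. 9 (1988).

\bibitem{Boyd} D.~Boyd, \emph{The residual set dimension of the Apollonian packing}, Mathematika 20 (1973).

\bibitem{BCP1} T.~Budzinski, N.~Curien and B.~Petri, \emph{Universality for random surfaces in unconstrained genus}, Electron. J. Combin. 26 (2019).

\bibitem{BCP2} T.~Budzinski, N.~Curien and B.~Petri, \emph{The diameter of random Bely\u{\i} surfaces}, Algebr. Geom. Topol. 21 (2021).

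\bibitem{BCP3} T.~Budzinski, N.~Curien and B.~Petri, \emph{On the minimal diameter of closed hyperbolic surfaces}, Duke Math. J. 170 (2021).

\bibitem{ChP} S.~Chmutov and B.~Pittel, \emph{On a surface formed by randomly gluing together polygonal discs}, Adv. in Appl. Math. 73 (2016).

\bibitem{FGH} K.~Feng, H.~Ge and B.~Hua, \emph{Combinatorial Ricci flows and the hyperbolization of a class of compact 3-manifolds}, Geom. Topol. 26 (2022).

\bibitem{FMP} R.~Frigerio, B.~Martelli and C.~Petronio, \emph{Complexity and Heegaard genus of an infinite class of compact 3-manifolds}, Pacific J. Math. 210 (2003).

\bibitem{Gam} A.~Gamburd, \emph{Poisson--Dirichlet distribution for random Belyi surfaces}, Ann. Probab. 34 (2006).

\bibitem{HPRT} W.~Hide, B.~Petri, A.~Roig-Sanchis and J.~Thomas, \emph{Apollonian random manifolds and their bass notes}, arXiv:2512.13139.

\bibitem{LY} F.~Luo and T.~Yang, \emph{Volume and rigidity of hyperbolic polyhedral 3-manifolds}, J. Topol. 11 (2018).

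\bibitem{McM} C.~McMullen, \emph{Hausdorff dimension and conformal dynamics, III: Computation of dimension}, Amer. J. Math. 120 (1998).

\bibitem{NZ} W.~Neumann and D.~Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology 24 (1985).

\bibitem{PR} B.~Petri and J.~Raimbault, \emph{A model for random three-manifolds}, Comment. Math. Helv. 97 (2022), 729--768; arXiv:2009.11923.

\bibitem{Pit} J.~Pitman, \emph{Combinatorial stochastic processes}, Lecture Notes in Math. 1875, Springer, 2006.

\bibitem{RS1} A.~Roig-Sanchis, \emph{The length spectrum of random hyperbolic 3-manifolds}, arXiv:2311.04785.

\bibitem{RS2} A.~Roig-Sanchis, \emph{The systole of random hyperbolic 3-manifolds}, arXiv:2406.11783.

\bibitem{Sch} J.~Schultens, \emph{The classification of Heegaard splittings for (compact orientable surface)$\,\times S^1$}, Proc. London Math. Soc. 67 (1993).

\bibitem{Sta} J.~Stallings, \emph{Homology and central series of groups}, J. Algebra 2 (1965).

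\bibitem{Sul} D.~Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. 153 (1984).

\bibitem{Ush} A.~Ushijima, \emph{A volume formula for generalised hyperbolic tetrahedra}, in Non-Euclidean geometries, Springer, 2006.

\bibitem{Zhao} X.~Zhao, \emph{Combinatorial Ricci flows and hyperbolic structures on a class of compact 3-manifolds with boundary}, arXiv:2601.15174.

\end{thebibliography}

\end{document}
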